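\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\sH}{\mathfrak H}
\newcommand{\sL}{\mathfrak L}
\newcommand{\gh}{\mathfrak h}
\newcommand{\dD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\zx}{{[*]}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sq}{sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the formula for generalized coresolvents]
{A direct proof of the formula for generalized coresolvents of isometric operators in Pontryagin spaces}
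\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baidiuk, Derkach and Hassi parametrized the generalized coresolvents of a Pontryagin space isometry, with possibly degenerate domain and range, by generalized Schur functions. Their argument uses unitary boundary pairs, the realization theorem for unitary colligations and a coupling construction. The same theorem is proved here without these tools, for arbitrary defect numbers and any finite increase of the negative index. The unitary extension comes from multiplication in a space of vector valued rational functions. The negative index of this space is found by means of Blaschke products and Green's identity.
\end{abstract}

\maketitle

\section{Introduction}

A generalized coresolvent of an isometric operator $V$ in a Pontryagin space $\sH$ is the compression to $\sH$ of $(I-z\wt V)^{-1}$, where $\wt V$ is a unitary extension of $V$ in a larger Pontryagin space $\wt\sH$. When $V$ is standard, that is, when its domain and range are nondegenerate, these functions are known from the work of M.G.~Kre\u{\i}n and H.~Langer \cite{KL72,L71} and of A.~Dijksma, H.~Langer and H.~de~Snoo \cite{DLS90}. Nonstandard operators were considered by P.~Sorjonen \cite{Sor85} and O.~Nitz \cite{N00}.

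Boundary triples for isometries are due to M.M.~Malamud and V.I.~Mogilevskii \cite{MM03}. D.~Baidiuk \cite{B13} used them to treat nonstandard operators when $\wt\sH$ and $\sH$ have equal negative indices. In \cite{B15} he allowed the index to grow by taking indefinite boundary spaces. The parametrization by the classes $\mathcal S_k$ of generalized Schur functions between Hilbert spaces, with $k$ equal to the increase of the index, was obtained by D.~Baidiuk, V.~Derkach and S.~Hassi \cite[Theorem~4.8]{BDH}.

Most of the work in \cite{BDH} goes into producing $\wt V$ from the parameter $\e$. A theory of unitary boundary pairs is developed, including their M\"obius transforms and transposes. Next, $\e$ is realized as the Weyl function of such a pair by means of the colligation theorem \cite[Theorem~2.3.1]{ADRS97}. Finally this pair is coupled to the given triple, and a resolvent formula for unitary boundary pairs is applied to the coupling.

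The purpose of this paper is to prove the same theorem without realizing $\e$ first. A holomorphic function $Q$ with values in $\bB(\sH)$ defines an inner product on $\sH$-valued rational functions, for which multiplication by a Blaschke factor is isometric. This one property has two uses. It supplies the unitary relation $\wt V$. It also allows all poles to be moved to one side of the unit circle, after which the negative index is read off from a kernel of Pick type. This is carried out in Section~\ref{sec3}; see Theorem~\ref{T:dil}. Green's identity turns that kernel into the kernel of $\e$, and the parametrization follows in Section~\ref{sec4}; see Theorem~\ref{T:main}. Apart from elementary linear algebra and functional analysis, only the textbook facts (P1), (P2) below are used without proof. The origins of the individual ideas are listed in Remark~\ref{R:credit}.

\section{Preliminaries}\label{sec2}

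\subsection{Pontryagin spaces}
The negative index $\kappa_-(\mathfrak X)$ of an inner product space $\mathfrak X$ is the supremum of the dimensions of its negative definite subspaces. A Pontryagin space carries the Hilbert norm of a fundamental decomposition. The following facts can be found in \cite[Chapter~IX]{Bognar} and \cite{IKL}.
\begin{enumerate}
\item[(P1)] If $\kappa_-(\mathfrak X)<\infty$, the quotient of $\mathfrak X$ by its isotropic part is a dense subspace of a Pontryagin space. A dense subspace of a Pontryagin space has the same negative index as the whole space.
\item[(P2)] A linear isometry of a dense subspace of one Pontryagin space onto a dense subspace of another extends to a bounded unitary operator.
\end{enumerate}
Throughout, $\sH$ is a Pontryagin space, $\kappa=\kappa_-(\sH)$, and $\sL_1,\sL_2$ are Hilbert spaces. The letter $\bB$ denotes spaces of bounded everywhere defined operators, and ``invertible'' means that the inverse is of this kind. The open unit disc is $\dD$, and $\dD_e=\{z\in\mathbb C:|z|>1\}$.

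\subsection{Linear relations}
Operators are identified with their graphs. On a product of two Pontryagin spaces put
\[
 \langle\wh f,\wh g\rangle=[f,g]-[f',g'],\qquad \wh f=\{f,f'\},\quad \wh g=\{g,g'\}.
\]
The orthogonal companion of a relation $T$ for this form is $T^\perp=(T^\zx)^{-1}$. The relation is \emph{isometric} if $T\subset T^\perp$ and \emph{unitary} if $T=T^\perp$.

For a closed relation $T$ in $\sH$, the condition $z\in\rho(T^{-1})$ says that $\wh f\mapsto f-zf'$ maps $T$ bijectively onto $\sH$. With $Q=(T^{-1}-z)^{-1}$ one then has
\begin{equation}\label{E:TQ}
 T=\bigl\{\{g+zQg,\,Qg\}:g\in\sH\bigr\},\qquad
 T^\perp=\bigl\{\{Q^\zx g,\,g+\bar zQ^\zx g\}:g\in\sH\bigr\}.
\end{equation}
The second equality holds because $\{h,h'\}\in T^\perp$ means $h=Q^\zx(h'-\bar zh)$. For a given $z$, every $Q\in\bB(\sH)$ arises from exactly one closed $T$. From \eqref{E:TQ} one reads off
\begin{equation}\label{E:refl}
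 (I-zT)^{-1}=I+zQ,\qquad (I-\bar z^{-1}T^\perp)^{-1}=-\bar zQ^\zx\quad(z\ne0).
\end{equation}
Also, $w\in\rho(T^{-1})$ if and only if $I-(w-z)Q$ is invertible, and then
\begin{equation}\label{E:res}
 (T^{-1}-w)^{-1}=Q\bigl(I-(w-z)Q\bigr)^{-1}.
\end{equation}

For $z\in\dD$ the bijection $\wh f\mapsto\{f-zf',f'-\bar zf\}$ of $\sH^2$ multiplies the form $\langle\cdot,\cdot\rangle$ by $1-|z|^2$. It takes $T$ onto the graph of
\begin{equation}\label{E:U}
 U=(1-|z|^2)Q-\bar zI .
\end{equation}
Hence $T$ is unitary exactly when $U$ is a unitary operator. Expressing $Q$ through $U$ gives, for $w\in\dD$,
\begin{equation}\label{E:Ures}
 w\in\rho(T^{-1})\quad\Longleftrightarrow\quad I-\frac{w-z}{1-\bar zw}\,U\ \text{ is invertible}.
\end{equation}

\subsection{Negative squares}
Let $T=(T_z)_{z\in\cO}$, $\cO\subset\dD$, be a family of relations between two fixed Pontryagin spaces. Write $\sq(T)$ for the supremum of the numbers of negative eigenvalues of the matrices
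\begin{equation}\label{E:sq}
 \left(\frac{\langle\wh f_i,\wh f_j\rangle}{1-z_i\bar z_j}\right)_{i,j=1}^n,
 \qquad n\ge1,\quad z_i\in\cO,\quad \wh f_i\in T_{z_i}.
\end{equation}
The \emph{transposed family} is $T^\top_\lambda=(T_{\bar\lambda})^\zx$, $\bar\lambda\in\cO$.

Let $\e$ be a holomorphic $\bB(\sL_1,\sL_2)$-valued function on a nonempty open subset of $\dD$. It belongs to the \emph{generalized Schur class} $\mathcal S_k(\sL_1,\sL_2)$ if the kernel $(I-\e(z)\e(w)^*)/(1-z\bar w)$ has $k$ negative squares. In the present notation this reads $\sq(\e^\top)=k$, where $\e^\top(\lambda)=\e(\bar\lambda)^*$.

\begin{lemma}\label{L:szego}
Let $E$ be a family of relations from $\sL_1$ to $\sL_2$ with $\sq(E)\le k<\infty$. Then, with at most $k$ exceptional values of $z$, the relation $E_z$ is an operator which is bounded on its domain.
\end{lemma}

\begin{proof}
Suppose that $z_0,\dots,z_k$ are distinct exceptional values. There are $\{u_i,v_i\}\in E_{z_i}$ with $\|v_i\|=1$ and $\|u_i\|$ as small as desired. The matrix with entries $s_{ij}=(1-z_i\bar z_j)^{-1}$ is positive definite, say $(s_{ij})\ge\delta I$ with $\delta>0$. By the Schur product theorem the matrix with entries $(v_i,v_j)s_{ij}$ is also $\ge\delta I$, for all unit vectors $v_i$. So for small $u_i$ the matrix \eqref{E:sq}, of order $k+1$, is negative definite. This is a contradiction.
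\end{proof}

\subsection{Boundary triples}
Let $V$ be a closed isometric operator in $\sH$. An \emph{ordinary boundary triple} $(\sL_1\oplus\sL_2,\G_1,\G_2)$ for $V$ is given by a linear surjection $\G=\{\G_1,\G_2\}$ of $V^\perp$ onto $\sL_1\times\sL_2$ which satisfies Green's identity
\begin{equation}\label{E:Green}
 \langle\wh f,\wh g\rangle=\langle\G\wh f,\G\wh g\rangle
 =(\G_1\wh f,\G_1\wh g)-(\G_2\wh f,\G_2\wh g),\qquad \wh f,\wh g\in V^\perp .
\end{equation}
This identity and surjectivity show that $\G$ is closed, hence bounded and open, and that $\ker\G=V$. If $V\subset T\subset V^\perp$, it follows that $T=\G^{-1}(\G T)$, that $\G(T^\perp)=(\G T)^\perp$, and that $\G T$ is closed when $T$ is. For a family of such relations \eqref{E:Green} gives
\begin{equation}\label{E:sqG}
 \sq(T)=\sq(\G T),\qquad \sq(T^\top)=\sq\bigl((\G T)^\top\bigr).
\end{equation}

Put $V_j=\ker\G_j$, $\cD=\rho(V_1)\cap\dD$ and $\cD_e=\rho(V_2)\cap\dD_e$. Let $\cD^*$ and $\cD_e^*$ be the complex conjugate sets. Since $V_1=V_2^\perp$ is the adjoint of $V_2^{-1}$,
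\[
 \cD^*=\rho(V_2^{-1})\cap\dD,\qquad \cD_e^*=\{1/\bar z:\ z\in\cD^*,\ z\ne0\}.
\]
For $\lambda\in\rho(V_j)$ the map $\wh f\mapsto\{f'-\lambda f,\G_j\wh f\}$ is a bounded bijection of $V^\perp$ onto $\sH\times\sL_j$. The \emph{$\g$-fields} $\g_1,\g_2$ and the \emph{Weyl function} $\Theta$ are therefore well defined, with bounded values, by
\begin{align*}
 \G\{\g_1(\lambda)u,\lambda\g_1(\lambda)u\}&=\{u,\Theta(\lambda)u\},&& u\in\sL_1,\ \lambda\in\cD,\\
 \G_2\{\g_2(\lambda)u,\lambda\g_2(\lambda)u\}&=u,&& u\in\sL_2,\ \lambda\in\cD_e .
\end{align*}
Set also $\g_2(\infty)=0$.

\begin{lemma}\label{L:finite}
{\rm(i)} The set $\dD\setminus\cD^*$ is finite.

{\rm(ii)} If $W$ is a unitary relation in a Pontryagin space and $\rho(W^{-1})$ meets $\dD$, then $\dD\setminus\rho(W^{-1})$ is finite.
\end{lemma}

\begin{proof}
(i) Let $z\in\dD$. If $\wh f\in V_2$ and $f'$ lies in the positive part of the fundamental decomposition, then
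\[
 \|f'\|^2=[f',f']\le[f,f]\le\|f\|^2 .
\]
Thus $\wh f\mapsto f-zf'$ is bounded below on a closed subspace of finite codimension in $V_2$, and it maps $V_2$ onto a closed subspace. If $z\notin\cD^*$, there is consequently $h\ne0$ with $\{zh,h\}\in V_2$ or $\{h,\bar zh\}\in V_2^\perp=V_1$.

Consider the second possibility. Let $N_\lambda$, $\lambda\in\dD$, consist of the elements of $V^\perp$ of the form $\{h,\lambda h\}$. For this family the matrices \eqref{E:sq} are Gram matrices in $\sH$, so $\sq(\G N)=\sq(N)\le\kappa$. By Lemma~\ref{L:szego}, $N_\lambda\cap V_1\subset\ker\G=V$ for all but finitely many $\lambda$. Moreover, $V$ has at most $\kappa$ eigenvalues in $\dD$, since eigenvectors for distinct ones are independent and span a neutral subspace. So the second possibility occurs for finitely many $z$.

For the first possibility, interchange the two components of $\sH^2$, as well as $\G_1$ and $\G_2$. The same argument then leads to the eigenvalues of $V$ in $\dD_e$, of which there are again at most $\kappa$.

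(ii) Form the unitary operator \eqref{E:U} for $T=W$. It has a boundary triple with $\sL_1=\sL_2=\{0\}$. By (i), $I-tU$ is invertible for all but finitely many $t\in\dD$. Now use \eqref{E:Ures}.
\end{proof}

\section{Unitary dilations of holomorphic operator functions}\label{sec3}

In this section $\cO$ is a nonempty open subset of $\dD$ and $Q:\cO\to\bB(\sH)$ is holomorphic. The associated family $T$ is defined by $(T_z^{-1}-z)^{-1}=Q_z$, that is,
\begin{equation}\label{E:Tz}
 T_z=\bigl\{\{g+zQ_zg,\,Q_zg\}:g\in\sH\bigr\},\qquad z\in\cO .
\end{equation}

\subsection{An algebra of rational functions}
Let $\cR$ be the algebra of rational functions of $\xi$ whose poles on the Riemann sphere are among the points $z$ and $1/\bar z$, $z\in\cO$. It has the involution $r^\#(\xi)=\overline{r(1/\bar\xi)}$. For $z\in\cO$ put
\[
 q_z=\frac1{\xi-z},\qquad b_z=\frac{1-\bar z\xi}{\xi-z}=(1-|z|^2)q_z-\bar z .
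\]
Then $q_z^\#=\xi/(1-\bar z\xi)$, and
\begin{equation}\label{E:Poisson}
 b_z^\#b_z=1,\qquad q_w^\#q_z=\frac{1+zq_z+\bar wq_w^\#}{1-z\bar w}.
\end{equation}
By partial fractions, the functions $1$, $q_z^n$, $(q_z^\#)^n$ with $z\in\cO$, $n\ge1$, form a basis of $\cR$. A \emph{representation} of $\cR$ in a Pontryagin space $\wt\sH$ is a unital homomorphism $\pi:\cR\to\bB(\wt\sH)$ with $\pi(r^\#)=\pi(r)^\zx$.

\begin{lemma}\label{L:calc}
The equalities $\pi(q_z)=(\wt V^{-1}-z)^{-1}$, $z\in\cO$, define a bijection between representations $\pi$ of $\cR$ in $\wt\sH$ and unitary relations $\wt V$ in $\wt\sH$ with $\cO\subset\rho(\wt V^{-1})$.
\end{lemma}

\begin{proof}
Fix $a\in\cO$. The function $1-(z-a)q_a=(\xi-z)/(\xi-a)$ is invertible in $\cR$, and $q_z=q_a(1-(z-a)q_a)^{-1}$. By \eqref{E:res}, the equality at $a$ implies all the others.

Given $\pi$, define $\wt V$ by the equality at $a$. Its operator \eqref{E:U} is $\pi(b_a)$, which is unitary. So $\wt V$ is unitary.

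Given $\wt V$, let $U$ be its operator \eqref{E:U} at $a$. By \eqref{E:Ures} the points $b_a(z)$, $z\in\cO$, lie in $\rho(U)\cup\{\infty\}$. As $U$ is unitary, so do their reflections $b_a(1/\bar z)$. Hence each $r\in\cR$ equals $p\circ b_a$ for a unique rational $p$, which has no poles on $\sigma(U)$. The formula $\pi(r)=p(U)$ defines a representation with $\pi(b_a)=U$. It is unique because the $q_z$ and $q_z^\#$ generate $\cR$.
\end{proof}

\subsection{The inner product and its negative index}
Define a linear map $\phi:\cR\to\bB(\sH)$ by
\[
 \phi(1)=I,\qquad \phi(\partial_z^nq_z)=\partial_z^nQ_z,\qquad
 \phi\bigl((\partial_z^nq_z)^\#\bigr)=(\partial_z^nQ_z)^\zx\qquad(z\in\cO,\ n\ge0).
\]
Since $\partial_z^nq_z=n!\,q_z^{n+1}$, this prescribes $\phi$ on a basis. Clearly $\phi(r^\#)=\phi(r)^\zx$. So
\[
 [r\otimes g,\,s\otimes h]=[\phi(s^\#r)g,h]
\]
defines a Hermitian form on the algebraic tensor product $\cR\otimes\sH$. The multiplications by $r$ and by $r^\#$ are adjoint to each other for this form. In particular, multiplication by $b_z$ is a bijective isometry.

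\begin{lemma}\label{L:index}
One has $\kappa_-(\cR\otimes\sH)=\kappa+\sq(T)=\kappa+\sq(T^\top)$, the value $\infty$ being allowed.
\end{lemma}

\begin{proof}
Let $\cR_0$ be the span of $1$ and the $q_z$, $z\in\cO$. It will first be shown that $\cR_0\otimes\sH$ and $\cR\otimes\sH$ have the same negative index. Take $x_1,\dots,x_l\in\cR\otimes\sH$ with negative definite Gram matrix. The function $b_z$ vanishes at $1/\bar z$ and has its only pole at $z$. Multiplying all $x_i$ by a suitable product of such functions removes the poles outside $\dD$ and keeps the Gram matrix. Each $x_i$ is then a finite sum of terms $1\otimes g$ and $\partial_z^mq_z\otimes g$.

Differentiate the second identity in \eqref{E:Poisson} in $z$ and $\bar w$, and apply $\phi$. By the definition of $\phi$ the result is
\[
 \phi\bigl((\partial_w^nq_w)^\#\,\partial_z^mq_z\bigr)
 =\partial_z^m\partial_{\bar w}^n\,\frac{I+zQ_z+\bar wQ_w^\zx}{1-z\bar w},\qquad m,n\ge0 .
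\]
Replace every derivative $\partial_z^mq_z$ in the $x_i$ by the $m$-th difference quotient with a real step $\delta$. The new vectors lie in $\cR_0\otimes\sH$. By the last formula and by $\phi(\partial_z^mq_z)=\partial_z^mQ_z$, their Gram matrix tends to the old one as $\delta\to0$. So it is negative definite for small $\delta$, as required.

The space $\cR_0\otimes\sH$ is spanned by $1\otimes\sH$ and the vectors $F_zg=q_z\otimes g-1\otimes Q_zg$. These vectors are orthogonal to $1\otimes\sH$, and
\begin{equation}\label{E:kernel}
\begin{split}
 [F_zg,F_wh]&=\frac{[g,h]+z[Q_zg,h]+\bar w[g,Q_wh]}{1-z\bar w}-[Q_zg,Q_wh]\\
 &=\frac{[g+zQ_zg,\,h+wQ_wh]-[Q_zg,Q_wh]}{1-z\bar w}.
\end{split}
\end{equation}
Their Gram matrices are thus exactly the matrices \eqref{E:sq} of the family $T$. This proves the first equality.

The family $T^\top$ is associated with the function $\lambda\mapsto(Q_{\bar\lambda})^\zx$. The substitution $\xi\mapsto1/\xi$ turns $q_z^\#$ into $q_{\bar z}$ and $q_z$ into $q_{\bar z}^\#$. It therefore identifies the inner product spaces built from this function and from $Q$, which gives the second equality.
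\end{proof}

\subsection{Dilation theorem}

\begin{definition}\label{D:dil}
Let $\wt\sH$ be a Pontryagin space containing $\sH$ as an orthogonal summand, and let $P$ be the orthogonal projection onto $\sH$. A unitary relation $\wt V$ in $\wt\sH$ is a \emph{dilation} of $Q$ if $\cO\subset\rho(\wt V^{-1})$ and
\[
 Q_z=P\wt Q_z|_{\sH}\quad(z\in\cO),\qquad\text{where }\ \wt Q_z=(\wt V^{-1}-z)^{-1}.
\]
It is \emph{minimal} if $\sH$, $\wt Q_z\sH$ and $\wt Q_z^\zx\sH$, $z\in\cO$, span a dense subspace of $\wt\sH$.
\end{definition}

By Lemma~\ref{L:finite}(ii) the set $\rho(\wt V^{-1})\cap\dD$ is connected. The identity theorem then shows that \emph{minimality is unaffected if $\cO$ is replaced by any other nonempty open subset of $\rho(\wt V^{-1})\cap\dD$}.

\begin{theorem}\label{T:dil}
Let $Q$ and $T$ be related by \eqref{E:Tz}, and let $V$ be a closed isometric operator in $\sH$. Then:
\begin{enumerate}
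\item[(i)] $Q$ has a dilation if and only if $\sq(T)<\infty$, and in this case it has a minimal one.
\item[(ii)] All minimal dilations are unitarily equivalent, and they satisfy
\[
 \kappa_-(\wt\sH)-\kappa=\sq(T)=\sq(T^\top).
\]
\item[(iii)] If a dilation extends $V$, then $V\subset T_z\subset V^\perp$ for all $z\in\cO$. If these inclusions hold, then every minimal dilation extends $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) \& (ii) Let $\wt V$ be a dilation and $\pi$ its representation from Lemma~\ref{L:calc}. Since $\pi(\partial_z^nq_z)=n!\,\wt Q_z^{n+1}=\partial_z^n\wt Q_z$, one has $\phi(r)=P\pi(r)|_\sH$ for all $r\in\cR$. Hence $r\otimes g\mapsto\pi(r)g$ is an isometry of $\cR\otimes\sH$ into $\wt\sH$, and $\sq(T)<\infty$ by Lemma~\ref{L:index}. Derivatives are limits of difference quotients, so this isometry has dense range exactly when $\wt V$ is minimal. In that case its kernel is the isotropic part of $\cR\otimes\sH$. Now (P1) and Lemma~\ref{L:index} give the index formula. For two minimal dilations, (P2) extends $\pi_1(r)g\mapsto\pi_2(r)g$ to a unitary operator which intertwines them.

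Conversely, let $\sq(T)<\infty$. By Lemma~\ref{L:index} and (P1), the quotient of $\cR\otimes\sH$ by its isotropic part is dense in a Pontryagin space $\wt\sH$. The multiplications have adjoints, so they pass to the quotient. By (P2), those by $b_z$ and $b_z^\#$ extend to bounded operators. These functions generate the unital algebra $\cR$, so multiplication extends to a representation $\pi$ in $\wt\sH$.

The map $\iota g=1\otimes g$ is isometric and satisfies $[\iota g,s\otimes h]=[g,\phi(s)h]$. It is therefore closed, hence bounded, and $\iota^\zx\pi(s)\iota=\phi(s)$. Identify $\sH$ with $\iota\sH$, the range of the orthogonal projection $\iota\iota^\zx$. The unitary relation corresponding to $\pi$ is then a dilation of $Q$. It is minimal because the vectors $\pi(r)g=r\otimes g$ span a dense subspace.

(iii) By \eqref{E:TQ} and $\wt V=\wt V^\perp$, a dilation contains the elements
\begin{equation}\label{E:elements}
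 \{g+z\wt Q_zg,\ \wt Q_zg\},\qquad \{\wt Q_z^\zx g,\ g+\bar z\wt Q_z^\zx g\}\qquad(g\in\sH,\ z\in\cO).
\end{equation}
For fixed $z$ their projections onto $\sH^2$ fill $T_z$ and $T_z^\perp$, respectively. So all these elements are orthogonal to $V$ if and only if $T_z\subset V^\perp$ and $T_z^\perp\subset V^\perp$ for all $z$. As $T_z$ is closed, this means $V\subset T_z\subset V^\perp$. The first assertion follows.

For the second it suffices to show that, for a minimal dilation, the elements \eqref{E:elements} span a dense subspace of $\wt V$. Indeed, then $V\subset\wt V^\perp=\wt V$. Fix $a\in\cO$. The topological isomorphism $\wh f\mapsto f-af'$ of $\wt V$ onto $\wt\sH$ sends these elements to
\[
 g+(z-a)\wt Q_zg,\qquad (1-a\bar z)\wt Q_z^\zx g-ag .
\]
The span of these vectors contains $\sH$ (take $z=a$). Hence it contains $\wt Q_z\sH$ and $\wt Q_z^\zx\sH$ for $z\in\cO\setminus\{a\}$, and it is dense by minimality.
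\end{proof}

The one property of generalized Schur functions needed below is a special case.

\begin{corollary}\label{C:Schur}
Every $\e\in\mathcal S_k(\sL_1,\sL_2)$ continues holomorphically to the complement of a finite subset of $\dD$. Let $\gh_\e$ be the largest such domain. The restriction of $\e$ to any nonempty open subset of $\gh_\e$ is again in $\mathcal S_k(\sL_1,\sL_2)$.
\end{corollary}

\begin{proof}
Take $\sH=\sL_1\oplus\sL_2$ and
$Q_z=\left(\begin{smallmatrix}0&0\\ \e(z)&0\end{smallmatrix}\right)$.
As $Q_z^2=0$, the relation $T_z$ is the graph of $Q_z$. Since $I-Q_zQ_w^*=I\oplus(I-\e(z)\e(w)^*)$, one has $\sq(T^\top)=\sq(\e^\top)=k$. By Lemma~\ref{L:index} and Theorem~\ref{T:dil}, $Q$ has a minimal dilation $\wt V$ with $\kappa_-(\wt\sH)=k$.

This dilation continues $Q$ to $\rho(\wt V^{-1})\cap\dD$, and the three zero entries remain zero there. It is a minimal dilation on each nonempty open subset of this set. So $\sq(\e^\top)=k$ on each such subset, by Theorem~\ref{T:dil}(ii). Filling in finitely many removable singularities does not change $\sq(\e^\top)$, by continuity.
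\end{proof}

\section{Extensions and generalized coresolvents}\label{sec4}

From now on $V$ is a closed isometric operator in $\sH$, and an ordinary boundary triple for $V$ is fixed.

\subsection{Extensions with a constant boundary condition}
Let $z\in\cD^*$. Since $\G_2$ is surjective with kernel $V_2$, the problem
\[
 \wh f\in V^\perp,\qquad f-zf'=g,\qquad \G_2\wh f=u
\]
has a unique solution $\wh f=S(z)\{g,u\}$ for all $g\in\sH$, $u\in\sL_2$. The operator $S(z)$ is the inverse of a bounded linear pencil, so it is holomorphic on $\cD^*$. The solution satisfies
\begin{equation}\label{E:S}
 f=(I-zV_2)^{-1}g+\g_2(1/z)u,\qquad \G_1\wh f=\g_1(\bar z)^\zx g+\Theta(\bar z)^*u .
\end{equation}
The first equality follows from the definitions. The second is Green's identity for $\wh f$ and $\{\g_1(\bar z)v,\bar z\g_1(\bar z)v\}$, $v\in\sL_1$. It shows that $\g_1(\bar z)^\zx$ and $\Theta(\bar z)^*$ are holomorphic in $z$. It also shows that $\g_1(\bar z)^\zx$ maps $\sH$ \emph{onto} $\sL_1$, because $\G_1V_2=\sL_1$.

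\begin{lemma}\label{L:const}
Let $z\in\cD^*$, $E\in\bB(\sL_1,\sL_2)$ and $V_E=\ker(\G_2-E\G_1)$. Then $z\in\rho(V_E^{-1})$ if and only if $\Delta=I-\Theta(\bar z)^*E$ is invertible. In this case the element $\wh f\in V_E$ with $f-zf'=g$ is
\begin{equation}\label{E:sol}
 \wh f=S(z)\{g,\ E\Delta^{-1}\g_1(\bar z)^\zx g\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:S}, the formulas $v=\G_1\wh f$ and $\wh f=S(z)\{g,Ev\}$ are mutually inverse maps between the solutions $\wh f\in V_E$ of $f-zf'=g$ and the solutions $v\in\sL_1$ of $\Delta v=\g_1(\bar z)^\zx g$. Since $\g_1(\bar z)^\zx$ is surjective, unique solvability for all $g$ amounts to bijectivity of $\Delta$.
\end{proof}

\subsection{Parametrization of generalized coresolvents}

\begin{definition}\label{D:cores}
A \emph{generalized coresolvent} of $V$ is a function of the form
\begin{equation}\label{E:K}
 \bK_z=P(I-z\wt V)^{-1}|_\sH,\qquad z\in\cO .
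\end{equation}
Here $\wt V\supset V$ is a unitary relation in a Pontryagin space $\wt\sH\supset\sH$, and $\cO$ is a nonempty open subset of $\rho(\wt V^{-1})\cap\dD$. The extension $\wt V$ is \emph{minimal} if $\sH$ and the spaces $(I-z\wt V)^{-1}\sH$, $z\in\rho(\wt V^{-1})$, span a dense subspace of $\wt\sH$. The function $\bK$ is \emph{$k$-regular} if $\kappa_-(\wt\sH)=\kappa+k$ for a minimal $\wt V$ satisfying \eqref{E:K}.
\end{definition}

Minimality involves points on both sides of the unit circle, as in the proof of \cite[Lemma~4.6]{BDH}. With points of $\dD$ alone, already the function $\bK\equiv1$ for $V=\{0\}$ in $\sH=\mathbb C$ would have no minimal extension.

By \eqref{E:refl}, the equality \eqref{E:K} says that $\bK_z=I+zQ_z$, where $Q$ has the dilation $\wt V$. The same formulas show that the two notions of minimality agree; points on the unit circle add nothing, by continuity. Thus Theorem~\ref{T:dil} implies that every generalized coresolvent has a minimal extension and is $k$-regular for exactly one $k$.

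By Lemma~\ref{L:finite}(ii) and \eqref{E:refl}, the right side of \eqref{E:K} is defined at all but finitely many points of $\dD\cup\dD_e$, and
\begin{equation}\label{E:Ksym}
 \bK_{1/\bar z}=I-\bK_z^\zx .
\end{equation}
These values are determined by the values on $\cO$. Generalized coresolvents and generalized Schur functions will be identified with their continuations.

\begin{theorem}[{\cite[Theorem~4.8]{BDH}}]\label{T:main}
Let $V$ be a closed isometric operator in a Pontryagin space $\sH$. Let $(\sL_1\oplus\sL_2,\G_1,\G_2)$ be an ordinary boundary triple for $V$ with Weyl function $\Theta$ and $\g$-fields $\g_1,\g_2$, and let $k\ge0$ be an integer. Then
\begin{equation}\label{E:main}
 \bK_z=(I-zV_2)^{-1}+\g_2(1/z)\,\e(z)\bigl(I-\Theta(\bar z)^*\e(z)\bigr)^{-1}\g_1(\bar z)^\zx
\end{equation}
defines a bijection between the $k$-regular generalized coresolvents $\bK$ of $V$ and those $\e\in\mathcal S_k(\sL_1,\sL_2)$ for which
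\begin{equation}\label{E:adm}
 0\in\rho\bigl(I-\Theta(\bar z)^*\e(z)\bigr)
\end{equation}
at some point $z\in\cD^*\cap\gh_\e$.

For any extension $\wt V$ generating $\bK$, both \eqref{E:adm} and \eqref{E:main} hold at all points of $\cD^*\cap\gh_\e\cap\rho(\wt V^{-1})$. If $\wt V$ is minimal, \eqref{E:adm} holds at no other point of $\cD^*\cap\gh_\e$. For $z\in\cD_e^*\cap\rho(\wt V^{-1})$ with $1/\bar z\in\gh_\e$ one has
\begin{equation}\label{E:ext}
 \bK_z=(I-zV_1)^{-1}-\g_1(1/z)\,\e^\top(1/z)\bigl(I-\Theta(1/z)\e^\top(1/z)\bigr)^{-1}\g_2(\bar z)^\zx .
\end{equation}
\end{theorem}

At the finitely many points that are excluded only by a singularity of $\e$, the formulas \eqref{E:main} and \eqref{E:ext} therefore hold as limits.

\begin{proof}
Write $\Delta(z)=I-\Theta(\bar z)^*\e(z)$.

\medskip
{\bf 1.} {\it From the parameter to the coresolvent.}
Let $\e$ be as in the theorem, and let $\cO$ be the nonempty open set where \eqref{E:adm} holds. For $z\in\cO$ put $T_z=V_{\e(z)}$, so that $V\subset T_z\subset V^\perp$ and $\G T_z=\e(z)$. By Lemma~\ref{L:const} the operator $Q_z=(T_z^{-1}-z)^{-1}$ exists, and $\{g+zQ_zg,Q_zg\}$ is given by \eqref{E:sol} with $E=\e(z)$. Hence $Q$ is holomorphic. By \eqref{E:S}, $I+zQ_z$ is the right side of \eqref{E:main}.

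Lemma~\ref{L:index}, the equalities \eqref{E:sqG} and Corollary~\ref{C:Schur} give
\[
 \sq(T)=\sq(T^\top)=\sq\bigl((\e|_\cO)^\top\bigr)=k .
\]
By Theorem~\ref{T:dil}, $Q$ has a minimal dilation, which extends $V$ and acts in a space of negative index $\kappa+k$. So \eqref{E:main} is a $k$-regular generalized coresolvent.

\medskip
{\bf 2.} {\it From the coresolvent to the parameter.}
Let $\bK_z=I+zQ_z$ be $k$-regular with a minimal extension $\wt V$. Define $T$ by \eqref{E:Tz} on $\rho(\wt V^{-1})\cap\cD^*$, a set with finite complement in $\dD$. By Theorem~\ref{T:dil} and \eqref{E:sqG}, $V\subset T_z\subset V^\perp$, and the closed relations $E_z=\G T_z$ satisfy $\sq(E)=\sq(E^\top)=k$.

Apply Lemma~\ref{L:szego} to $E$ and to $E^\top$. After removing finitely many points one obtains a set $\cO'$ on which $E_z$ and $E_z^*$ are both operators, bounded on their domains. The domain of $E_z$ is closed because $E_z$ is closed and bounded. It is dense because $E_z^*$ is an operator. Thus $\e(z):=E_z\in\bB(\sL_1,\sL_2)$ and $T_z=V_{\e(z)}$ for $z\in\cO'$.

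The functions $\Phi_j(z):g\mapsto\G_j\{\bK_zg,Q_zg\}$ are holomorphic, and $\Phi_2=\e\Phi_1$. For $z_0\in\cO'$ the range of $\Phi_1(z_0)$ is the domain $\sL_1$ of $E_{z_0}$, so $\Phi_1(z_0)$ has a bounded right inverse $C$. Near $z_0$,
\[
 \e(z)=\Phi_2(z)C\bigl(\Phi_1(z)C\bigr)^{-1},
\]
which shows that $\e$ is holomorphic. The dilation $\wt V$ remains minimal on $\cO'$, so $\sq(\e^\top)=k$ on $\cO'$ and $\e\in\mathcal S_k(\sL_1,\sL_2)$. Finally, $z\in\rho(T_z^{-1})$, so Lemma~\ref{L:const} gives \eqref{E:adm} and \eqref{E:main} on $\cO'$.

If $\bK$ was produced in Step~1, the original parameter and the new one both equal $\G T_z$ on the nonempty open set $\cO\cap\cO'$. Hence they coincide, and the two constructions are inverse to each other.

\medskip
{\bf 3.} {\it The points where the formula holds.}
Let $\wt V$ be any extension generating $\bK$, and let $z_0\in\cD^*\cap\gh_\e\cap\rho(\wt V^{-1})$. Then $Q$, and with it $\Phi_1$, continues holomorphically to $z_0$. By \eqref{E:S},
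\[
 \Delta(z)\Phi_1(z)=\g_1(\bar z)^\zx
\]
on $\cO'$, and hence at $z_0$. So $\Delta(z_0)$ is surjective and has a bounded right inverse $C'$. For $z\in\cO'$ close to $z_0$, both $\Delta(z)$ and $\Delta(z)C'$ are invertible. Therefore $C'$ is invertible, and so is $\Delta(z_0)$. Now \eqref{E:main} holds at $z_0$ by continuity.

For the minimal extension of Step~1, every point satisfying \eqref{E:adm} lies in $\rho(\wt V^{-1})$. By Theorem~\ref{T:dil}(ii) the same is true for every minimal extension.

\medskip
{\bf 4.} {\it The formula outside the disc.}
Let $z$ be as in \eqref{E:ext}. Then \eqref{E:main} holds at $w=1/\bar z$. By \eqref{E:refl} and $V_2^\perp=V_1$,
\[
 I-\bigl((I-wV_2)^{-1}\bigr)^\zx=(I-zV_1)^{-1}.
\]
So \eqref{E:Ksym} gives
\[
 \bK_z=(I-zV_1)^{-1}-\g_1(1/z)\bigl(I-\e(w)^*\Theta(1/z)\bigr)^{-1}\e(w)^*\g_2(\bar z)^\zx .
\]
This is \eqref{E:ext}, because $\e(w)^*=\e^\top(1/z)$ and $(I-AB)^{-1}A=A(I-BA)^{-1}$.
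\end{proof}

\begin{remark}\label{R:credit}
1) The relations $T_z$ are the isometric counterparts of the extensions of A.V.~\v{S}traus \cite{Str}. Step~2 above follows the outline of the corresponding part of \cite{BDH}. The kernel \eqref{E:kernel} is, up to the factor $z\bar w$, that of \cite[Lemma~4.6]{BDH} and, for standard operators, of \cite{DLS90}. In \cite{BDH} it serves to show that the parameter lies in $\mathcal S_k$. Here it also yields the extension, its minimality and its exact index. Kernel characterizations of generalized resolvents are an established route to Kre\u{\i}n's formula for symmetric relations in Hilbert spaces; see \cite[Chapter~4]{BHS}. For symmetric operators of defect $(1,1)$ in Pontryagin spaces compare de~Snoo's proof in \cite{KW98}.

2) The inner product on $\cR\otimes\sH$ is modelled on the constructions of M.A.~Naimark \cite{Nai43} and W.F.~Stinespring \cite{Sti55}. Multiplication by Blaschke products in Lemma~\ref{L:index} is the rational version of the shift invariance of Toeplitz forms. Parts (i) and (ii) of Theorem~\ref{T:dil} are a variant of the known operator representation of generalized Carath\'eodory functions; see \cite{KL72} and, for wider classes of functions, \cite{Jon92}. Corollary~\ref{C:Schur} is classical as well; see \cite{KL72,ADRS97}.

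3) The use of the Szeg\H{o} kernel in Lemmas~\ref{L:szego} and~\ref{L:finite} is taken from \cite[Lemma~3.2]{DD09} and \cite[Proposition~3.7]{BDH}. The Schur product estimate makes the argument uniform, as infinite defect numbers require. Lemma~\ref{L:const} is a special case of the resolvent formula in \cite{MM03,B13}. The results of \cite{BDH} on unitary boundary pairs have their own interest and are neither used nor reproved here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADRS97}
D.~Alpay, A.~Dijksma, J.~Rovnyak, and H.S.V.~de~Snoo, \textit{Schur functions, operator colligations, and reproducing kernel Pontryagin spaces}, Oper. Theory Adv. Appl., {\bf 96}, Birkh\"auser, Basel, 1997.

\bibitem{B13}
D.~Baidiuk, On boundary triplets and generalized resolvents of an isometric operator in a Pontryagin space, Ukrainian Math. Bull., {\bf 10} (2013), 176--200.

\bibitem{B15}
D.~Baidiuk, Generalized resolvents of isometric operators in Pontryagin spaces, arXiv:1512.08945 (2015).

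\bibitem{BDH}
D.~Baidiuk, V.~Derkach, and S.~Hassi, Unitary boundary pairs for isometric operators in Pontryagin spaces and generalized coresolvents, arXiv:2012.13812 (2020).

\bibitem{BHS}
J.~Behrndt, S.~Hassi, and H.S.V.~de~Snoo, \textit{Boundary value problems, Weyl functions, and differential operators}, Birkh\"auser, Cham, 2020.

\bibitem{Bognar}
J.~Bogn\'ar, \textit{Indefinite inner product spaces}, Springer, Berlin, 1974.

\bibitem{DD09}
V.~Derkach and H.~Dym, On linear fractional transformations associated with generalized $J$-inner matrix functions, Integral Equations Operator Theory, {\bf 65} (2009), 1--50.

\bibitem{DLS90}
A.~Dijksma, H.~Langer, and H.S.V.~de~Snoo, Generalized coresolvents of standard isometric operators and generalized resolvents of standard symmetric relations in Kre\u{\i}n spaces, Oper. Theory Adv. Appl., {\bf 48} (1990), 261--274.

\bibitem{IKL}
I.S.~Iohvidov, M.G.~Kre\u{\i}n, and H.~Langer, \textit{Introduction to the spectral theory of operators in spaces with an indefinite metric}, Akademie-Verlag, Berlin, 1982.

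\bibitem{Jon92}
P.~Jonas, A class of operator-valued meromorphic functions on the unit disc, Ann. Acad. Sci. Fenn. Ser. A I Math., {\bf 17} (1992), 257--284.

\bibitem{KW98}
M.~Kaltenb\"ack and H.~Woracek, Generalized resolvent matrices and spaces of analytic functions, Integral Equations Operator Theory, {\bf 32} (1998), 282--318.

\bibitem{KL72}
M.G.~Kre\u{\i}n and H.~Langer, \"Uber die verallgemeinerten Resolventen und die charakteristische Funktion eines isometrischen Operators im Raume $\Pi_\kappa$, Colloq. Math. Soc. J\'anos Bolyai, {\bf 5} (1972), 353--399.

\bibitem{L71}
H.~Langer, Generalized coresolvents of a $\pi$-isometric operator with unequal defect numbers, Funct. Anal. Appl., {\bf 5} (1971), 329--331.

\bibitem{MM03}
M.M.~Malamud and V.I.~Mogilevskii, Generalized resolvents of an isometric operator, Mat. Zametki, {\bf 73} (2003), 460--466.

\bibitem{Nai43}
M.A.~Naimark, Positive definite operator functions on a commutative group, Izv. Akad. Nauk SSSR Ser. Mat., {\bf 7} (1943), 237--244.

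\bibitem{N00}
O.~Nitz, Generalized resolvents of isometric linear relations in Pontryagin spaces, II: Krein--Langer formula, Methods Funct. Anal. Topology, {\bf 6} (2000), no.~3, 72--96.

\bibitem{Sor85}
P.~Sorjonen, Generalized resolvents of an isometric operator in a Pontrjagin space, Z. Anal. Anwendungen, {\bf 4} (1985), 543--555.

\bibitem{Sti55}
W.F.~Stinespring, Positive functions on $C^*$-algebras, Proc. Amer. Math. Soc., {\bf 6} (1955), 211--216.

\bibitem{Str}
A.V.~\v{S}traus, Extensions and generalized resolvents of a symmetric operator which is not densely defined, Izv. Akad. Nauk SSSR Ser. Mat., {\bf 34} (1970), 175--202.

\end{thebibliography}
\end{document}
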